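\documentclass[11pt]{amsart}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Ob{\mathcal{O}}
\def\D{\mathcal{D}}
\def\N{\mathcal{N}}

\begin{document}

\title[Nontrapping transparent obstacles]{Resolvent estimates and resonances near the real axis for nontrapping transparent obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Helmholtz transmission problem for a smooth obstacle in which waves travel faster than outside. The nontrapping resolvent estimate is known for strictly convex and for star-shaped obstacles, and we decide whether it extends to all nontrapping ones. For every nontrapping obstacle it holds, together with a resonance-free strip, once the refraction index is below a positive threshold given by the exterior billiard. On the other hand, for every index and every dimension $d\ge2$ we construct a nontrapping obstacle whose resolvent is not polynomially bounded and which has a sequence of resonances with ${\rm Im}\,\lambda=O(|\lambda|^{-\infty})$.
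\end{abstract}

\maketitle

\section{Introduction}

Let $\Ob\subset\R^d$, $d\ge2$, be a bounded open set with $C^\infty$ boundary $\Gamma$ and connected exterior $\Omega=\R^d\setminus\overline\Ob$. We write $\nu$ for the unit normal pointing into $\Omega$, and $\xi'$ for the tangential part of a vector $\xi$ at a point of $\Gamma$. By a {\it ray} we mean a Lipschitz curve $x(t)$ in $\overline\Omega$ such that
\begin{equation}\label{eq:1.1}
|\dot x|=1\quad\mbox{a.e.},\qquad \ddot x=\nu(x)\,m,
\end{equation}
where $m$ is a nonnegative measure carried by $\{t:x(t)\in\Gamma\}$. These are the generalized billiard trajectories of Melrose and Sj\"ostrand (see Section 2). The obstacle is called {\it nontrapping} if no ray defined on the whole of $\R$ is bounded.

Given constants $n,a>0$, we are interested in the transmission problem
\begin{equation}\label{eq:1.2}
\left\{
\begin{array}{l}
(-\Delta-\lambda^2)u_+=v\quad\mbox{in}\quad\Omega,\\
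(-n^{-1}\Delta-\lambda^2)u_-=v\quad\mbox{in}\quad\Ob,\\
u_+=u_-,\ \ \partial_\nu u_+=a\,\partial_\nu u_-\quad\mbox{on}\quad\Gamma.
\end{array}
\right.
\end{equation}
It can be written as $(P-\lambda^2)u=v$, where $P$ is self-adjoint on $L^2(\Omega)\oplus L^2(\Ob,an\,dx)$. The domain $D(P)$ consists of the functions which are $H^2$ on each side and satisfy the conditions on $\Gamma$. Let $R(\lambda)=(P-\lambda^2)^{-1}$, ${\rm Im}\,\lambda>0$, and $\chi\in C_0^\infty(\R^d)$. Then $\chi R(\lambda)\chi$ continues meromorphically across the positive real axis, on which it has no poles. Its poles are the resonances.

For an impenetrable obstacle, the nontrapping condition implies the estimate
\begin{equation}\label{eq:1.3}
\|\chi R(\lambda)\chi\|_{L^2\to L^2}\le C\lambda^{-1},\quad\lambda\ge1,
\end{equation}
by the classical works \cite{kn:Va}, \cite{kn:MRS}, \cite{kn:MSj}. For the problem (\ref{eq:1.2}) with $n>1$ this is false: total internal reflection produces resonances very close to the real axis for every strictly convex obstacle \cite{kn:PV}. We therefore assume throughout that
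\begin{equation}\label{eq:1.4}
0<n<1.
\end{equation}
Under (\ref{eq:1.4}), Cardoso, Popov and Vodev \cite{kn:CPV} proved (\ref{eq:1.3}) and the existence of a resonance-free strip for strictly convex obstacles. Galkowski \cite{kn:Gal} located the resonances of such obstacles more precisely. Moiola and Spence \cite{kn:MS} used a Morawetz identity to obtain (\ref{eq:1.3}) for star-shaped Lipschitz obstacles when $an\le1\le a$. The related control problem is treated in \cite{kn:Gag} for strictly convex interfaces. For an arbitrary smooth obstacle there is an exponential bound, due to Bellassoued \cite{kn:Be}.

These results leave open whether (\ref{eq:1.4}) implies (\ref{eq:1.3}) for every nontrapping obstacle. As far as we know, even a polynomial bound has been neither proved nor disproved in this generality. The difficulty is that a ray splits at $\Gamma$, and the pieces may return to $\Gamma$ and interfere (see \cite{kn:Mi}).

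To state our answer, introduce the number
\begin{equation}\label{eq:1.5}
n_*(\Ob)=\inf\,\max\left\{|\dot x(0+)'|^2,\,|\dot x(T-)'|^2\right\}\in[0,1].
\end{equation}
The infimum is over all rays $x:[0,T]\to\overline\Omega$, $T>0$, with both ends on $\Gamma$, and we put $n_*=1$ if there are none. Thus $n<n_*$ means that, with at most one exception, all the reflections of a ray take place beyond the critical angle. We prove two theorems.

\begin{Theorem}\label{1.1}
Let $\Ob$ be nontrapping. Then $n_*(\Ob)>0$. If
\begin{equation}\label{eq:1.6}
0<n<n_*(\Ob),
\end{equation}
then (\ref{eq:1.3}) holds for every $a>0$, and there are constants $C_1,C_2>0$ such that the region ${\rm Re}\,\lambda\ge C_1$, $|{\rm Im}\,\lambda|\le C_2$ contains no resonances.
\end{Theorem}

\begin{Theorem}\label{1.2}
Let $d\ge2$, $0<n<1$ and $a>0$ be arbitrary. There exist a contractible nontrapping obstacle $\Ob\subset\R^d$ with $C^\infty$ boundary, a function $\chi\in C_0^\infty(\R^d)$ and real numbers $\lambda_p\to+\infty$ such that
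\begin{equation}\label{eq:1.7}
\|\chi R(\lambda_p)\chi\|_{L^2\to L^2}\ge\lambda_p^{\,p},\quad p=4,5,\dots
\end{equation}
Moreover, there are resonances $z_p$ with $z_p-\lambda_p=O(\lambda_p^{-\infty})$.
\end{Theorem}

\noindent
{\bf Remark 1.} Theorem 1.1 requires nothing of the curvature of $\Gamma$ or of its order of contact with straight lines. Every convex obstacle has $n_*=1$, so the estimate of \cite{kn:CPV} is a special case. By Theorem 1.2, the threshold in (\ref{eq:1.6}) cannot be replaced by a positive number independent of the obstacle.

\noindent
{\bf Remark 2.} We obtain (\ref{eq:1.7}) from compactly supported quasimodes $u_p$. The wave with initial data $(u_p,0)$ stays close to $\cos(\lambda_pt)u_p$ for times as long as any power of $\lambda_p$. Hence the local energy for this obstacle has no polynomial decay rate, however many derivatives of the data one is prepared to lose.

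\noindent
{\bf Remark 3.} We do not characterize the obstacles for which (\ref{eq:1.3}) holds in the range $n_*\le n<1$. Our construction uses cut-off functions, and it says nothing about analytic boundaries.

The proof of Theorem 1.1 follows the scheme used by Vodev \cite{kn:V2} for the interior transmission problem with one absorbing medium. There, Green's formula shows that the flux into the absorbing medium is small, and this controls the boundary data in the hyperbolic region of that medium. Its glancing region lies in the elliptic region of the faster medium, so no parametrix is needed near it. The solution in the faster medium is then recovered from its Cauchy data. Here we let radiation to infinity play the part of absorption. Radiation does not act at $\Gamma$, so the smallness has to be carried to $\Gamma$ along rays. We do this with semiclassical measures, as in \cite{kn:GL}, \cite{kn:Mi}, \cite{kn:Bu}, and with a decomposition theorem of Smirnov \cite{kn:Sm}. The only energy which the flux fails to detect is that which leaves the obstacle at one point and re-enters it completely at another. This is what (\ref{eq:1.6}) excludes.

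Theorem 1.2 shows that such a re-entry can happen. We send a beam around a square inside the obstacle. The parts which leak out at two corners are led by total reflections to the other two corners, where they cancel the leaks. This is the principle of the Mach--Zehnder interferometer, and cancellations of the same kind are used for another purpose in \cite{kn:CHKU}. The exterior paths lie in a thin widening channel, which is nontrapping by a monotonicity argument in the spirit of \cite{kn:MRS}. The beams are a wide variant of Gaussian beams (see \cite{kn:R}). A symmetry combined with time reversal reduces the cancellation to conditions on the phases, and we meet these to all orders by deforming $\Gamma$ slightly.

Section 2 collects the facts about rays that we need. In Section 3 we prove an a priori estimate for compactly supported functions under the condition (\ref{eq:1.6}). The obstacle is built in Section 4 and the quasimodes in Section 5. Both theorems are deduced in Section 6.

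\section{Rays in the exterior domain}

Fix a field $\widetilde\nu\in C_0^\infty(\R^d;\R^d)$ equal to $\nu$ on $\Gamma$. Along a ray we have $d(\widetilde\nu(x)\cdot\dot x)=m+O(1)\,dt$, and hence
\begin{equation}\label{eq:2.1}
m(I)\le C(1+|I|)
\end{equation}
for every interval $I$. In particular $\dot x$ has locally bounded variation, and the limits in (\ref{eq:1.5}) exist.

Let us compare (\ref{eq:1.1}) with the usual definition (\cite{kn:MSj}, Section 24.3 of \cite{kn:H}). Let $\delta(t)$ be the distance from $x(t)$ to $\Gamma$. Near $\Gamma$, (\ref{eq:1.1}) says that the tangential position and velocity obey the free equations and that $\ddot\delta=\kappa+m$. Here $\kappa(t)$ is the Hessian of the distance function evaluated on $\dot x$. Both $\kappa$ and $\dot\delta^2$ depend on $\dot x$ only through its tangential part. They are therefore Lipschitz, and $\frac{d}{dt}\dot\delta^2=2\kappa\dot\delta$.

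A transversal contact is a specular reflection, since the speed is preserved. At a tangential contact at time $t_0$ there are three cases. If $\kappa>0$, the contact is isolated. If $\kappa<0$, the ray glides, by Gronwall's lemma applied to $\dot\delta^2-2\kappa\delta$. If $\kappa=0$, then $\dot\delta=O((t-t_0)^2)$. These are the properties which define a generalized bicharacteristic. Conversely, along a generalized bicharacteristic the function $\delta-\iint\kappa$ has a nonnegative upper symmetric second derivative everywhere. It is therefore convex, which gives (\ref{eq:1.1}).

\begin{prop}\label{2.1}
Let $\Ob$ be nontrapping. Then

(i) the rays contained in a given ball have uniformly bounded length;

(ii) every smooth obstacle sufficiently close to $\Ob$ in the $C^1$ sense is nontrapping;

(iii) $n_*(\Ob)>0$.
\end{prop}

{\it Proof.} Let $\Ob_j\to\Ob$ in $C^1$, and let $x_j$ be rays for $\Ob_j$ lying in a fixed ball. The bound (\ref{eq:2.1}) holds uniformly in $j$. By Helly's theorem we may pass to a subsequence along which $x_j$ converges locally uniformly, $\dot x_j$ almost everywhere and $m_j$ weakly. The limit satisfies (\ref{eq:1.1}) for $\Ob$. If the lengths tend to infinity and the time intervals are centred at $0$, we get a bounded ray defined on $\R$. This proves (i).

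A ray which leaves the closed convex hull of the obstacle continues as a half-line. So a bounded ray defined on $\R$ stays in this hull, and the same limit argument proves (ii).

Suppose that $n_*=0$ and take a minimizing sequence in (\ref{eq:1.5}). These rays stay in the convex hull, so their lengths are bounded by (i). Being almost normal at both ends, they begin and end with straight segments whose lengths are bounded from below. A subsequence therefore converges to a ray of positive length which is normal to $\Gamma$ at both ends. Running through it back and forth gives a periodic ray, a contradiction.
\eproof

\section{A priori estimates under the condition (\ref{eq:1.6})}

We denote by $\|\cdot\|$ the $L^2$ norm in $\R^d$, and by $\|\cdot\|_0$ and $\langle\cdot,\cdot\rangle_0$ the norm and the scalar product of $L^2(\Gamma)$. Set $L=-h^2\Delta_\Gamma$, with principal symbol $r_0=|\xi'|^2$, and $\|f\|_{1,0}=\|(1+L)^{1/2}f\|_0$. The ball $\{|x|<R\}$ is written $B_R$. This section is devoted to the next estimate.

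\begin{Theorem}\label{3.1}
Let $\Ob$ be nontrapping and assume (\ref{eq:1.6}). For every $R>0$ there are $C,h_0>0$ such that
\begin{equation}\label{eq:3.1}
\|u\|\le Ch^{-1}\|(h^2P-1)u\|
\end{equation}
for all $0<h\le h_0$ and all $u\in D(P)$ supported in $B_R$.
\end{Theorem}

{\it Proof.} Otherwise there are a sequence $h\to0$ and functions $u=u(h)$ supported in $B_R$ with
\begin{equation}\label{eq:3.2}
\|u\|=1,\qquad\|(h^2P-1)u\|=o(h).
\end{equation}
By elliptic regularity, $u$ is bounded in the semiclassical $H^2$ norm on each side of $\Gamma$. Put $f=u|_\Gamma$ and $\omega=h\partial_\nu u_+|_\Gamma$. The trace theorem gives $\|f\|_{1,0}+\|\omega\|_0\lesssim h^{-1/2}$.

We first relate $f$ and $\omega$ in the elliptic regions. Below, $\eta$ is a smooth function on $\R$ which is constant near $+\infty$.

\begin{lemma}\label{3.2}
We have, in $L^2(\Gamma)$,
\begin{equation}\label{eq:3.3}
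\eta(L)\omega=a\,\eta(L)(L-n)^{1/2}f+O(h^{1/2})\quad\mbox{if}\quad{\rm supp}\,\eta\subset(n,\infty),
\end{equation}
\begin{equation}\label{eq:3.4}
\eta(L)\omega=-\eta(L)(L-1)^{1/2}f+O(h^{1/2})\quad\mbox{if}\quad{\rm supp}\,\eta\subset(1,\infty).
\end{equation}
\end{lemma}

{\it Proof.} Set $n_-=n$ and $n_+=1$. Use normal coordinates $(x_1,x')$ with $x_1>0$ on the side under consideration. The principal symbol of $-h^2\Delta$ is $\xi_1^2+r(x,\xi')$, where $r|_{x_1=0}=r_0$. For small $x_1$ choose a tangential symbol $\rho\ge C\langle\xi'\rangle$ of order one which equals $(r-n_\pm)^{1/2}$ near ${\rm supp}\,\eta(r_0)$. Let $\psi(x_1)$ have small support and equal $1$ near $0$, and set
$$W=\psi\,\eta(L)\left(h\partial_{x_1}+{\rm Op}_h(\rho)\right)u_\pm.$$
By (\ref{eq:3.2}) and the symbolic calculus, $(-h\partial_{x_1}+{\rm Op}_h(\rho))W=O(h)$ in $L^2$. Pairing with $W$ and using G{\aa}rding's inequality, we find
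$$\frac h2\|W|_{x_1=0}\|_0^2+C\|W\|^2\lesssim h\|W\|.$$
Thus $W|_{x_1=0}=O(h^{1/2})$. This is the assertion, since $h\partial_{x_1}u_+=\omega$ and $h\partial_{x_1}u_-=-\omega/a$ on $\Gamma$.
\eproof

Subtracting (\ref{eq:3.4}) from (\ref{eq:3.3}), we obtain
\begin{equation}\label{eq:3.5}
\|\eta(L)f\|_{1,0}+\|\eta(L)\omega\|_0\lesssim h^{1/2}\quad\mbox{if}\quad{\rm supp}\,\eta\subset(1,\infty).
\end{equation}
The next lemma uses that the exterior glancing set $\{r_0=1\}$ is elliptic for the interior medium.

\begin{lemma}\label{3.3}
The norms $\|f\|_{1,0}$ and $\|\omega\|_0$ are bounded.
\end{lemma}

{\it Proof.} Multiplying the equation in $\Omega$ by $\widetilde\nu\cdot\nabla\overline u$ and integrating by parts gives Rellich's identity
$$\|\omega\|_0^2+\langle(1-L)f,f\rangle_0=O(1).$$
Take $0\le\eta\le1$ supported in $(n,\infty)$ and equal to $1$ near $[1,\infty)$. We bound one half of $\|\omega\|_0^2$ from below by means of (\ref{eq:3.3}) and get
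$$\frac12\|\omega\|_0^2+\langle G(L)f,f\rangle_0\le C,\qquad G(s)=1-s+\frac{a^2}{4}\eta(s)^2(s-n).$$
The function $G$ is strictly positive on $[0,1+\varepsilon]$ for some $\varepsilon>0$. The part of $f$ with spectrum above $1+\varepsilon$ is controlled by (\ref{eq:3.5}).
\eproof

After passing to a subsequence, $1_\Omega u$ has a semiclassical measure $\mu$ on $\R^d\times\R^d$. By Lemma 3.3, $(h^2\Delta+1)(1_\Omega u)$ is $O(h^{1/2})$ in the semiclassical $H^{-2}$ norm. Hence $\mu$ is supported in $\{x\in\overline\Omega,\ |x|\le R,\ |\xi|=1\}$. Both $1_\Omega u$ and $1_\Omega h\nabla u$ are bounded in the semiclassical $H^{1/4}$ norm, so no mass is lost at $\xi=\infty$. In particular the mass of $\mu$ is $\lim\|1_\Omega u\|^2$.

We may also assume that, for $b\in C_0^\infty(T^*\Gamma)$, the quantities
$$\langle{\rm Op}_h(b)f,f\rangle_0,\qquad\langle{\rm Op}_h(b)\omega,\omega\rangle_0,\qquad\langle{\rm Op}_h(b)\omega,f\rangle_0$$
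converge to the integrals of $b$ against measures $\sigma_D$, $\sigma_N$, $\sigma_{ND}$. By (\ref{eq:3.5}) these are supported in $\{r_0\le1\}$. Therefore
$$\sigma:=\sigma_N+(1-r_0)\sigma_D\ge0.$$
By (\ref{eq:3.3}),
\begin{equation}\label{eq:3.6}
\sigma_N=a^2(r_0-n)\sigma_D,\qquad{\rm Im}\,\sigma_{ND}=0\qquad\mbox{on}\quad\{r_0>n\}.
\end{equation}

For $(x,\xi')\in T^*\Gamma$ with $r_0\le1$ and $-1\le\tau\le1$ set $\xi^\tau=\xi'+\tau(1-r_0)^{1/2}\nu(x)$. To a function $b\in C_0^\infty(\R^{2d})$ we associate
\begin{equation}\label{eq:3.7}
b_0=\frac{b(x,\xi^1)+b(x,\xi^{-1})}{2},\qquad b_1=\frac12\int_{-1}^1\nu\cdot\partial_\xi b(x,\xi^\tau)\,d\tau.
\end{equation}
The following identity is of a standard type (see \cite{kn:GL}, \cite{kn:Mi}).

\begin{lemma}\label{3.4}
For every $b\in C_0^\infty(\R^{2d})$,
\begin{equation}\label{eq:3.8}
\int2\xi\cdot\partial_xb\,d\mu+\int b_1\,d\sigma+2\int b_0\,d\,{\rm Im}\,\sigma_{ND}=0.
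\end{equation}
\end{lemma}

{\it Proof.} For $b$ supported away from $\Gamma$ this is the usual invariance of $\mu$. Near $\Gamma$ use normal coordinates with $x_1>0$ in $\Omega$. The field $2\xi\cdot\partial_x$ becomes the Hamilton field $H_q$ of $q=\xi_1^2+r-1$. Splitting $b$ into its even and odd parts in $\xi_1$, we can write $b=b_0+b_1\xi_1$ on $\{q=0\}$. Here $b_j(x,\xi')$ are smooth, compactly supported, and given by (\ref{eq:3.7}) when $x_1=0$, $r_0\le1$. Since $H_q$ is tangent to $\{q=0\}$, we may replace $b$ by $b_0+b_1\xi_1$.

Multiply $u$ by the square root of the volume density, which changes $\omega$ by $O(h)$. With $\D=-ih\partial_{x_1}$, the equation becomes $\D^2u=Su+o(h)$, where $S$ is a symmetric tangential operator with principal symbol $1-r$. Let $B_j={\rm Op}_h(b_j)$ and
$$F(x_1)=\langle B_1\D u,\D u\rangle_0+\langle B_1Su,u\rangle_0+\langle B_0\D u,u\rangle_0+\langle B_0u,\D u\rangle_0.$$
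Then $F(0)$ tends to the sum of the last two terms in (\ref{eq:3.8}). Denote $x_1$-derivatives by primes. Up to an error which is $o(1)$ in $L^1(dx_1)$, we have
$$F'=\langle B_1'\D u,\D u\rangle_0+\langle(B_1S)'u,u\rangle_0+\frac ih\langle[B_1,S]\D u,u\rangle_0$$
$$+\langle B_0'\D u,u\rangle_0+\langle B_0'u,\D u\rangle_0+\frac ih\langle[B_0,S]u,u\rangle_0.$$
The functions $1_\Omega\D u$ and $\D(1_\Omega u)$ differ by $O(h^{1/2})$ at bounded frequencies, and $1-r=\xi_1^2$ on ${\rm supp}\,\mu$. Hence $\int_0^\infty F'dx_1\to\int H_q(b_0+b_1\xi_1)\,d\mu$. It remains to use $F(0)+\int_0^\infty F'dx_1=0$.
\eproof

\begin{lemma}\label{3.5}
We have $\mu=0$.
\end{lemma}

{\it Proof.} We use Theorems A and C of \cite{kn:Sm}. Let $J$ be a compactly supported vector measure on a Euclidean space whose divergence is a measure. Then $J$ splits without cancellation into two parts. The first is divergence free and, for any given $l>0$, is a superposition without cancellation of curves of length $l$. The second is a superposition without cancellation of arcs with both ends in ${\rm supp}\,{\rm div}J$.

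Fix a Borel set $E$ which carries $|J|$. Call an {\it orbit} a curve $\gamma$ in ${\rm supp}\,J$, of positive length and parametrized by arc length, such that $\gamma(s)\in E$ and $\gamma'(s)=\frac{dJ}{d|J|}(\gamma(s))$ for almost every $s$. As there is no cancellation, almost all the curves above are orbits. So if $J\ne0$, either there are arbitrarily long orbits, or some orbit has both ends in ${\rm supp}\,{\rm div}J$.

Let $\widetilde\sigma$ be the image of $1_{\{r_0>n\}}\sigma\otimes\frac12d\tau$ under the map $(x,\xi',\tau)\mapsto(x,\xi^\tau)$. Consider on $\R^{2d}$ the vector measure
$$J=(2\xi\,\mu,\ \nu(x)\,\widetilde\sigma).$$
By (\ref{eq:3.6}) and (\ref{eq:3.8}),
$$\int\nabla b\cdot dJ=-\int_{r_0\le n}\frac{b(x,\xi^1)-b(x,\xi^{-1})}{2(1-r_0)^{1/2}}\,d\sigma-2\int_{r_0\le n}b_0\,d\,{\rm Im}\,\sigma_{ND}.$$
Since $n<1$, ${\rm div}J$ is a measure. It is supported in
$$\mathcal{C}=\{(x,\xi):x\in\Gamma,\ |\xi|=1,\ |\xi'|^2\le n\}.$$
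For a suitable $E$, every orbit $(x(s),\xi(s))$ satisfies, almost everywhere,
$$\frac{dx}{ds}=\alpha\xi,\qquad\frac{d\xi}{ds}=\beta\nu(x),\qquad\alpha,\beta\ge0,\quad\alpha^2+\beta^2=1.$$
Moreover $|\xi|=1$ where $\alpha>0$, while $x\in\Gamma$ and $|\xi'|^2>n$ where $\beta>0$. In the time $t=\int\alpha\,ds$, the curve $x$ satisfies (\ref{eq:1.1}), with $m$ the image of $\beta\,ds$. So it is a ray in $\overline{B_R}$, of some length $T\ge0$.

As in (\ref{eq:2.1}), we have $\int\beta\,ds\le C(1+T)$. By Proposition 2.1(i), the lengths of the orbits are therefore bounded.

Suppose that an orbit has both ends in $\mathcal{C}$. On an interval where $t$ is constant, so are $x$ and $\xi'$. If $T=0$, then $\beta=1$ almost everywhere and thus $|\xi'|^2>n$, which is impossible on $\mathcal{C}$. If $T>0$, we get a ray with both ends on $\Gamma$ for which the maximum in (\ref{eq:1.5}) is at most $n$. This contradicts (\ref{eq:1.6}). Hence $J=0$, and so $\mu=0$.
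\eproof

We can now complete the proof of Theorem 3.1. By Lemma 3.5, $u\to0$ in $L^2(\Omega)$. Taking $b_0=0$ and $b_1$ arbitrary in (\ref{eq:3.8}), we get $\sigma=0$. Thus $\sigma_N=0$, and $\sigma_D=0$ on $\{r_0<1\}$. By (\ref{eq:3.6}), $\sigma_D$ vanishes on $\{r_0=1\}$ too. Together with (\ref{eq:3.5}) this gives $\|f\|_{1,0}+\|\omega\|_0\to0$.

Finally, multiply the equation in $\Ob$ by $2x\cdot\nabla\overline u+(d-2)\overline u$ and integrate the real part. We obtain
$$2n\|u\|^2_{L^2(\Ob)}\le C\|f\|_{1,0}^2+C\|\omega\|_0^2+o(1)\to0.$$
Hence $\|u\|\to0$, contrary to (\ref{eq:3.2}).
\eproof

\section{A nontrapping obstacle carrying a closed network}

For $x\in\R^d$ write $x^*=(-x_1,x_2,\dots,x_d)$, and let $\Pi=\{x_1=0\}$. We begin by drawing an oriented tree in the half-plane $x_1\ge0$ of $\R^2=\R^2\times\{0\}\subset\R^d$.

The trunk goes from $(0,-1)$ to $A_1=(1,-1)$, then to $A_2=(1,1)$, and then to $(0,1)$. It will lie inside the obstacle. It obeys the law of reflection if the normals at $A_1$ and $A_2$ have arguments $-\pi/4$ and $\pi/4$. By Snell's law the refracted directions have arguments $-\pi/4+\theta$ and $\pi/4+\theta$, where
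$$\sin\theta=\sqrt{n/2},\qquad0<\theta<\pi/4.$$

From $A_j$ we start a polygonal line $C_j$ in the refracted direction. It turns left finitely many times until its direction is $(-1,0)$, and then runs straight to $\Pi$. Each turning angle $2\beta$ is taken so small that
\begin{equation}\label{eq:4.1}
\cos^2\beta>n.
\end{equation}
At each corner we choose the normal for which the turn is a specular reflection. Specifically, we circumscribe the turning part of $C_j$ about an arc of a circle tangent at $A_j$ to the refracted direction. The radius is small for $C_2$ and very large for $C_1$. Then $C_2\setminus\{A_2\}$ lies in $\{x_2>1\}$, and only the first edge of $C_1$ meets a fixed large disc containing $C_2$ and the trunk.

Let $\N$ be the union of this tree and its image under $x\mapsto x^*$. It consists of a square and two polygonal lines which join $A_j$ to $A_j^*$. It crosses $\Pi$ four times, each time perpendicularly and in the middle of an edge. Every vertex $z$ comes with a unit normal $\nu_z$, and $\nu_{z^*}=\nu_z^*$.

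If $a^2n=2-n$, then $\pi/4$ is the Brewster angle, at which nothing is reflected. In this one case we move $A_2$ slightly to the right, and adjust the normals and the refracted directions at $A_1,A_2$ accordingly. The geometric conditions checked below are open, so they are not affected.

\begin{Theorem}\label{4.1}
There is a smooth, contractible, nontrapping obstacle $\Ob_0\subset\R^d$ which coincides with $\{(x-z)\cdot\nu_z<0\}$ near each vertex $z$ of $\N$. It contains the open sides of the square, and its exterior contains the other open edges of $\N$.
\end{Theorem}

{\it Proof.} We start with a general construction in the plane. Let $Z$ be a simple oriented polygonal line with vertices $z_0,\dots,z_k$, whose last edge is a half-line issued from $z_k$. For $1\le j\le k$ let $\ell_j$ be a line through $z_j$ with unit normal $\nu_j$. We measure angles at $z_j$ from one of the two halves of $\ell_j$, so that $\nu_j$ has angle $\pi/2$. We call $z_j$ {\it admissible} if, for one of these two choices, the incoming and the outgoing edge, viewed from $z_j$, have angles satisfying
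\begin{equation}\label{eq:4.2}
0<\phi_{\rm out}<\phi_{\rm in}<\pi,\qquad\phi_{\rm in}>\pi/2.
\end{equation}
A specular reflection at non-normal incidence is admissible.

\begin{lemma}\label{4.2}
Let $z_1,\dots,z_k$ be admissible. Let $K$ be a compact set which meets $Z$ only at some of these points, and which near each $z_j$ lies in $\{(x-z_j)\cdot\nu_j<0\}\cup\{z_j\}$. Then there is a smooth nontrapping obstacle, diffeomorphic to a disc, which coincides with $\{(x-z_j)\cdot\nu_j<0\}$ near $z_j$ for $1\le j\le k$. Apart from these points, it contains $K$ and its exterior contains $Z$.
\end{lemma}

{\it Proof.} We surround $Z$ by a thin channel made of bends and straight pieces.

To build the bend at $z_j$, take a point $c_j$ at distance $\varepsilon_j$ from $z_j$, in a direction whose angle is slightly larger than $\max\{\phi_{\rm out},\pi/2\}$. By (\ref{eq:4.2}), $c_j$ lies between the two edges, and the perpendiculars from $c_j$ have their feet on the edges. Use polar coordinates $(r,\vartheta)$ about $c_j$, with $\vartheta$ increasing along $Z$. Between the two feet, $Z$ is a graph $r=\varrho(\vartheta)$ which increases up to $z_j$ and then decreases. Near $z_j$ the line $\ell_j$ is a graph of positive slope, because the angle of $c_j$ exceeds $\pi/2$.

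We can therefore choose smooth functions $r_\pm$ with
$$0<r_-<\varrho\le r_+,\qquad r_-'<0<r_+',$$
such that the graph of $r_+$ touches $Z$ only at $z_j$, follows $\ell_j$ near $z_j$, and never crosses $\ell_j$. Indeed, let it stay just above the running maximum of $\varrho$, follow $\ell_j$ where it would otherwise cross it, and round the two corners. The bend is the set $\{r_-<r<r_+\}$. We fix its shape and scale it with $\varepsilon_j$. The rotation field $X=\partial_\vartheta$ points strictly into the bend along both walls. The two ends of the bend, which we call gates, are segments perpendicular to the edges.

Along an edge, use Cartesian coordinates $(s,y)$ with $s$ increasing along $Z$. The straight piece is $\{-y_-(s)<y<y_+(s)\}$, where $y_\pm>0$ and $y_\pm'>0$. It can be made to join the two adjacent gates if $\varepsilon_1\ll\varepsilon_2\ll\dots\ll\varepsilon_k\ll1$. Here the translation field $X=\partial_s$ points strictly inwards along the walls. We do almost all of the widening in the middle of the edge. Then the pieces do not overlap, and near $z_j$ the channel lies in $\{(x-z_j)\cdot\nu_j>0\}$. So the channel avoids $K$.

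Close the first piece behind $z_0$ by a rounded tip. Take a smooth bounded convex open set $B$ which contains $K$ and all the pieces except the last one, and which has a flat side perpendicular to the last edge where this edge leaves $B$. Let the walls of the last piece flare out and join that side smoothly. Round the corners of the walls at the gates. The obstacle is $B$ with the closure of the channel removed.

On each piece we now have a Killing field $X$ with $X\cdot\nu>0$ on the walls. On each gate the two fields are positive multiples of the same normal vector. Along a ray in a given piece,
\begin{equation}\label{eq:4.3}
d(X(x)\cdot\dot x)=(X\cdot\nu)\,m\ge0.
\end{equation}
Suppose that $X\cdot\dot x>0$ at some time. By (\ref{eq:4.3}) the coordinate $s$ or $\vartheta$ then increases at a rate bounded from below. The ray reaches the next gate and enters the next piece with $X\cdot\dot x>0$. After finitely many steps it leaves $\overline B$.

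Now let $x$ be a bounded ray defined on $\R$. It stays in $\overline B$. It is not a straight line, so there is $t_0\in{\rm supp}\,m$. If $x(t_0)\in\partial B$, the function $\nu(x(t_0))\cdot x(t)$ is convex near $t_0$, is not affine there, and has a maximum at $t_0$. This is impossible, so $x(t_0)$ lies on a wall of the channel.

Apply the previous paragraph to the ray and to its time reversal. It shows that $X\cdot\dot x=0$ near $t_0$, so the ray stays on one straight cross-section of the channel. The normal $e$ to this cross-section in the direction of $X$ satisfies $e\cdot\nu>0$ at the wall, while $0=e\cdot\ddot x=(e\cdot\nu)m$. Hence $m=0$ near $t_0$, a contradiction.
\eproof

We apply the lemma with $K$ the union of the sides of the square, and with $Z$ the line
$$(2,1)\to A_2\xrightarrow{\ C_2\cup C_2^*\ }A_2^*\to(-3,0)\to A_1^*\xrightarrow{\ C_1^*\cup C_1\ }A_1\to(1,-\infty).$$
It is simple, and it meets $K$ only at the four corners. At $(-3,0)$ we use the specular normal. The only other vertices at which $Z$ is not specularly reflected are those of the square. With $\gamma=\arctan\frac13$, the angles there are
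$$\begin{array}{c|cccc}
 &A_2&A_2^*&A_1^*&A_1\\ \hline
\phi_{\rm in}&3\pi/4&\pi/2+\theta&\pi-\gamma&\pi/2+\theta\\
\phi_{\rm out}&\pi/2-\theta&\gamma&\pi/2+\theta&\pi/4
\end{array}$$
and they satisfy (\ref{eq:4.2}). This proves the theorem for $d=2$.

For $d\ge3$ write $x=(y,y'')\in\R^2\times\R^{d-2}$. Let $F$ be a defining function of the planar obstacle, negative inside it. Take a smooth $\psi$ with $\psi=0$ on $[0,1]$, $\psi'>0$ on $(1,\infty)$ and $\psi\to\infty$, and set
$$\Ob_0=\{F(y)+\psi(|y''|)<0\}.$$
This set is smooth and bounded, has connected exterior, and retracts onto the planar obstacle. On its boundary we have $(0,y'')\cdot\nu\ge0$, with strict inequality when $|y''|>1$. Hence, along a ray,
$$\frac{d^2}{dt^2}\frac{|y''|^2}{2}=|\dot y''|^2+\left((0,y'')\cdot\nu\right)m\ge0.$$
For a bounded ray defined on $\R$, both terms on the right must vanish. So $y''$ is constant. If $|y''|>1$, then $m=0$ and the ray is a straight line. If $|y''|\le1$, it is a ray of the planar obstacle. Both cases are impossible.
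\eproof

\section{Parametrix construction along the network}

Let $\Gamma_0=\partial\Ob_0$. Start the trunk at $(0,-1+\tau)$, with $|\tau|$ small, and follow the same reflections and refractions on the flat parts of $\Gamma_0$. Each edge is displaced parallel to itself, so the tree still ends perpendicularly on $\Pi$. Adding its mirror image we get a network $\N_\tau$ with the properties stated in Theorem 4.1. All edges are transversal to $\Gamma_0$. Hence the vertices move with non-zero velocity as $\tau$ varies, and
\begin{equation}\label{eq:5.1}
{\rm dist}(z,\N_\tau)\ge c|\tau-\tau'|\quad\mbox{for every vertex $z$ of }\N_{\tau'},
\end{equation}
with a constant $c>0$. Each of these networks carries a quasimode, once $\Gamma_0$ has been adapted to the frequency.

\begin{Theorem}\label{5.1}
Fix a small $\tau$, a small $\delta>0$ and an integer $p\ge4$. For every sufficiently small $h$ there is $g\in C^\infty(\Gamma_0)$, supported within distance $\delta$ of the vertices of $\N_\tau$ and satisfying $\|g\|_{C^{p-1}}\le\delta$, with the following property. For the obstacle bounded by $\{x+g(x)\nu(x):x\in\Gamma_0\}$ there is $u\in D(P)$, supported within distance $\delta$ of $\N_\tau$, such that
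\begin{equation}\label{eq:5.2}
\|u\|=1,\qquad\|(P-h^{-2})u\|\le h^p.
\end{equation}
\end{Theorem}

{\it Proof.} Set $w=h^{1/p}$. This will be the width of the beams. We first work with formal power series in $w$ whose coefficients are polynomials. These polynomials may depend on $h$, but at each order their degrees and coefficients are bounded uniformly in $h$.

Consider an oriented edge through a point $z$. Its wave vector $\xi$ points along it and has length $\sqrt n$ in the obstacle and $1$ outside. Write $x=z+t\xi/|\xi|+wY$ with $Y\perp\xi$. A {\it beam} is a formal solution of $(h^2\Delta+|\xi|^2)u=0$ of the form
\begin{equation}\label{eq:5.3}
u=e^{i\xi\cdot(x-z)/h}\,b,\qquad b=e^{-Q(Y)}\sum_{j\ge0}w^jb_j(t,Y).
\end{equation}
Here $Q$ is a real positive definite quadratic form, the $b_j$ are polynomials, and $b_0$ is a non-zero constant whose modulus is independent of $h$. The equation reads
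\begin{equation}\label{eq:5.4}
2i|\xi|\partial_tb=-w^{p-2}\Delta_Yb-w^p\partial_t^2b.
\end{equation}
So the polynomials $b_j(0,\cdot)$ can be prescribed freely, and $b_j(t,\cdot)-b_j(0,\cdot)$ is determined by the terms of lower order. Moving $z$ along the edge translates $t$ and multiplies $b$ by a constant of modulus one.

At a total reflection we also need {\it evanescent waves} in the obstacle. Let $z$ be a vertex with normal $\nu$, and let $\xi'\perp\nu$ satisfy $\rho:=(|\xi'|^2-n)^{1/2}>0$. Write $x=z+wY'-hs\nu$ with $Y'\perp\nu$. We use the ansatz (\ref{eq:5.3}) with $\xi=\xi'-i\rho\nu$ and with $(s,Y')$ in place of $(t,Y)$. The exponential now contains the factor $e^{-\rho s}$, and $(h^2\Delta+n)u=0$ reads
$$(\partial_s^2-2\rho\partial_s)b=-2iw^{p-1}\xi'\cdot\nabla_{Y'}b-w^{2p-2}\Delta_{Y'}b.$$
Again there is a unique solution with polynomial coefficients and prescribed $b_j(0,\cdot)$.

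Near a vertex $z$ we replace the flat boundary by the hypersurface
\begin{equation}\label{eq:5.5}
\Sigma=\{z+wY'+h\varphi(Y')\nu:\ Y'\perp\nu\},\qquad\varphi=\sum_{j\ge0}w^j\varphi_j(Y'),
\end{equation}
where the $\varphi_j$ are real polynomials and $\varphi_0$ is a constant.

\begin{lemma}\label{5.2}
Let a beam arrive at a vertex $z$ of the tree, and let $\varphi$ be given. Then there are a reflected beam and a transmitted wave which, together with the incident beam, satisfy the transmission conditions on $\Sigma$ to all orders. The transmitted wave is a beam at the two vertices of the trunk and is evanescent at the others.

If the reflected edge ends on $\Pi$, then $\varphi$ can be chosen so that the restriction of the reflected beam to $\Pi$ is real to all orders.
\end{lemma}

{\it Proof.} The three wave vectors have the same tangential part $\xi'$. At a corner of $C_1$ or $C_2$ we have $|\xi'|^2>n$ by (\ref{eq:4.1}).

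Consider one of the beams. Let $\zeta=\xi\cdot\nu\neq0$, and let $\varpi$ be the orthogonal projection onto $\xi^\perp$. It maps $\nu^\perp$ isomorphically onto $\xi^\perp$. On $\Sigma$ we have
$$t=(w\,\xi'\cdot Y'+w^p\zeta\varphi)/|\xi|,\qquad Y=\varpi Y'+w^{p-1}\varphi\,\varpi\nu.$$
Taylor's formula gives
$$u|_\Sigma=e^{iw\xi'\cdot Y'/h}\,e^{-Q(\varpi Y')}\sum_{j\ge0}w^jU_j(Y'),$$
with polynomials
\begin{equation}\label{eq:5.6}
U_0=e^{i\zeta\varphi_0}b_0,\qquad U_j=e^{i\zeta\varphi_0}\left(b_j(0,\varpi Y')+i\zeta b_0\varphi_j\right)+\dots,\quad j\ge1.
\end{equation}
The dots stand for terms determined by the $b_l$ and $\varphi_l$ with $l<j$. The unit normal of $\Sigma$ is $\nu+O(w^{p-1})$, and $h\nabla$ applied to $b$ gains a factor $w^{p-1}$. Hence $h$ times the normal derivative of $u$ on $\Sigma$ has an expansion of the same form, with coefficients $i\zeta U_j+\dots$. The same formulas hold for an evanescent wave, with $\zeta=-i\rho$ and $\varpi$ the identity, since $s=-\varphi$ on $\Sigma$ and $\partial_sb_j$ is determined by terms of lower order.

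Choose the quadratic forms of the two outgoing waves so that $Q(\varpi Y')$ is the same for all three. We mark the incident, reflected and transmitted waves by ${\rm i}$, ${\rm r}$, ${\rm t}$, so that $\zeta_{\rm r}=-\zeta_{\rm i}$. Let $a_{\rm i}$ and $a_{\rm t}$ be $a$ or $1$, according as the corresponding wave is inside or outside the obstacle. At order $w^j$ the transmission conditions are
$$U_j^{\rm i}+U_j^{\rm r}=U_j^{\rm t},\qquad a_{\rm i}\zeta_{\rm i}(U_j^{\rm i}-U_j^{\rm r})=a_{\rm t}\zeta_{\rm t}U_j^{\rm t}+\dots$$
The number $\zeta_{\rm t}$ is either imaginary, or real with the sign of $\zeta_{\rm i}$. So the system has the unique solution
$$U_j^{\rm r}=\mathcal{R}U_j^{\rm i}+\dots,\qquad U_j^{\rm t}=(1+\mathcal{R})U_j^{\rm i}+\dots,\qquad\mathcal{R}=\frac{a_{\rm i}\zeta_{\rm i}-a_{\rm t}\zeta_{\rm t}}{a_{\rm i}\zeta_{\rm i}+a_{\rm t}\zeta_{\rm t}}.$$
We always have $1+\mathcal{R}\ne0$, and $|\mathcal{R}|=1$ at a total reflection. On the trunk, $\mathcal{R}=0$ would mean $a^2(n-|\xi'|^2)=1-|\xi'|^2$. This holds for at most one angle of incidence, which we avoided in Section 4. Thus both outgoing waves have non-zero leading terms, and (\ref{eq:5.6}) determines them order by order.

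The same formulas show that
$$b_0^{\rm r}=\mathcal{R}\,e^{2i\zeta_{\rm i}\varphi_0}\,b_0^{\rm i},\qquad\frac{b_j^{\rm r}(t,\varpi_{\rm r}Y')}{b_0^{\rm r}}=2i\zeta_{\rm i}\varphi_j(Y')+E_j(t,Y'),\quad j\ge1,$$
where the polynomial $E_j$ depends only on the incident beam and on $\varphi_0,\dots,\varphi_{j-1}$. If the reflected edge ends on $\Pi$ and has length $T$, then $\Pi=\{t=T\}$. Choose $\varphi_0\in[0,\pi/|\zeta_{\rm i}|]$ so that $e^{i|\xi|T/h}b_0^{\rm r}$ is real. Then put, successively,
$$\varphi_j=-(2\zeta_{\rm i})^{-1}\,{\rm Im}\,E_j(T,\cdot).$$
This makes every coefficient real on $\Pi$. The dependence on $h$ enters only through bounded constants, so the uniform bounds are preserved.
\eproof

On the first edge of the trunk take the beam whose restriction to $\Pi$ is $e^{-|Y|^2}$. Propagate it through the tree by Lemma 5.2. At the second vertex of the trunk, and at the last corners of the two exterior branches, choose $\varphi$ as in the second part of the lemma. At the other vertices take $\varphi=0$. As there are no loops, these choices can be made one after another. All four beams which meet $\Pi$ are then real on $\Pi$.

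In $\{x_1<0\}$ we use the mirror images of the hypersurfaces (\ref{eq:5.5}), and we set
\begin{equation}\label{eq:5.7}
u(x)=\overline{u(x^*)}.
\end{equation}
The equations have real coefficients, so this is again a formal solution. On an edge crossing $\Pi$, measure $t$ from $\Pi$. Equation (\ref{eq:5.4}) is invariant under $b(t,Y)\mapsto\overline{b(-t,Y)}$, and $b(0,\cdot)$ is real. Hence $b_j(t,Y)=\overline{b_j(-t,Y)}$ for every $j$. So (\ref{eq:5.7}) continues each of the four beams smoothly across $\Pi$, term by term. We have obtained a formal solution along all of $\N_\tau$, with no beam entering or leaving it.

It remains to truncate. Keep the terms with $j\le M$ in all the series $b$ and $\varphi$, and let $\Lambda=(\log h)^2$. Cut the beams off smoothly and radially at $|Y|\sim\Lambda$, and the evanescent waves at $|(s,Y')|\sim\Lambda$. Extend each beam slightly beyond the ends of its edge, and restrict every wave to its own medium. The supports meet the hypersurfaces (\ref{eq:5.5}) only where $|Y'|\le C\Lambda$. Define $g$ near each vertex as $h\varphi(Y')$, cut off smoothly at $|Y'|\sim2C\Lambda$. On this set $\varphi$ and its derivatives are bounded, since $w\Lambda^l\to0$ for every $l$. Therefore
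$$\|g\|_{C^{p-1}}=O(hw^{1-p})=O(w),$$
and $g$ is supported within distance $O(w\Lambda)$ of the vertices.

Let $\widetilde u$ be the sum of the truncated waves. The cut-offs cause errors $O(h^\infty)$, and the Taylor remainders are $O(w^{M+1}\Lambda^l)$ for some $l$. So on each side of the deformed boundary $\widetilde u$ solves the equation $(P-h^{-2})\widetilde u=0$ up to $O(w^Mh^{-2})$ in $L^2$. The errors in the two transmission conditions are $O(w^Mh^{-2})$ in the ordinary $H^{3/2}$ and $H^{1/2}$ norms, respectively. The boundaries are bounded in $C^3$ uniformly in $h$. By the trace theorem we can remove these errors by adding a function on the obstacle which is $O(w^Mh^{-2})$ in $H^2$ and is supported within distance $\delta$ of the vertices.

The result belongs to $D(P)$. Its norm is at least $Cw^{(d-1)/2}$, as one sees near the middle of the first edge. Taking $M=p^2+2p+d$ and normalizing, we get (\ref{eq:5.2}) for small $h$.
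\eproof

\section{Proof of Theorems 1.1 and 1.2}

{\it Proof of Theorem 1.1.} The inequality $n_*>0$ is Proposition 2.1(iii). Assume (\ref{eq:1.6}), and let $B_R$ contain $\overline\Ob$ and ${\rm supp}\,\chi$. There are no positive real resonances, so (\ref{eq:1.3}) can fail only along a sequence $\lambda=1/h\to\infty$. In that case there are functions $u=R(\lambda)\chi v$ with
$$\|u\|_{L^2(B_{R+2})}=1,\qquad\|(h^2P-1)u\|=o(h).$$

Outside $B_{R+1}$, $u$ is the free outgoing resolvent applied to a function of norm $O(\lambda)$ supported in $B_{R+1}$. Hence $u$ is locally bounded there in the semiclassical $H^2$ norm. Let $\mu$ be a semiclassical measure of $u$ over $\{|x|>R+1\}$. It is carried by $\{|\xi|=1\}$ and is invariant under the straight flow. Since $u$ is outgoing, $\mu$ vanishes where $x\cdot\xi<0$ (see \cite{kn:Bu}).

Let $\phi\in C_0^\infty(\R^d)$ be radial, non-increasing in $|x|$, and equal to $1$ on $B_{R+2}$. In the scalar product for which $P$ is self-adjoint, the fluxes through $\Gamma$ cancel. Green's formula therefore gives
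$${\rm Im}\int h\nabla u\cdot\nabla\phi\ \overline u\,dx=h^{-1}\,{\rm Im}\,\langle(h^2P-1)u,\phi u\rangle\to0,$$
that is, $\int\xi\cdot\nabla\phi\,d\mu=0$. As $\phi$ is arbitrary, $\mu$ vanishes on $\{|x|>R+2,\ x\cdot\xi>0\}$. By invariance it vanishes over all of $\{|x|>R+2\}$. So $u$ and $h\nabla u$ tend to zero in $L^2_{\rm loc}$ there.

Now take $\phi=1$ on $B_{R+3}$. Then $(h^2P-1)(\phi u)=o(h)$ while $\|\phi u\|\ge1$, which contradicts Theorem 3.1. This proves (\ref{eq:1.3}) for every $\chi$.

Finally, for a self-adjoint compactly supported perturbation of $-\Delta$, the bound (\ref{eq:1.3}) on the real axis implies that $\chi R(\lambda)\chi$ is holomorphic in a region ${\rm Re}\,\lambda\ge C_1$, $|{\rm Im}\,\lambda|\le C_2$. This is a result of \cite{kn:V1}, which is applied to (\ref{eq:1.2}) in the same way in \cite{kn:MS}.
\eproof

{\it Proof of Theorem 1.2.} Let $\varepsilon>0$ be small. For each $p\ge4$ apply Theorem 5.1 with $\tau_p=\varepsilon2^{-p}$, $\delta_p=\varepsilon\tau_p$ and a sufficiently small $h_p\le1/p$. This gives functions $g_p$ and $u_p$. Since $\|g_p\|_{C^{p-1}}\le\varepsilon^22^{-p}$, the series $g=\sum g_p$ converges in $C^\infty(\Gamma_0)$ and $\|g\|_{C^1}\le\varepsilon^2$. Let $\Ob$ be the obstacle bounded by $\{x+g(x)\nu(x):x\in\Gamma_0\}$. It is diffeomorphic to $\Ob_0$, and it is nontrapping by Proposition 2.1(ii).

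For $p'\ne p$ we have $|\tau_p-\tau_{p'}|\ge\frac12\max\{\tau_p,\tau_{p'}\}$. By (\ref{eq:5.1}), if $\varepsilon$ is small, the deformations $g_{p'}$ with $p'\neq p$ do not change the obstacle near ${\rm supp}\,u_p$. Hence all the $u_p$ belong to the domain of the operator $P$ associated with $\Ob$. With $\lambda_p=1/h_p$ they satisfy
\begin{equation}\label{eq:6.1}
\|u_p\|=1,\qquad\|(P-\lambda_p^2)u_p\|\le\lambda_p^{-p}.
\end{equation}
Their supports lie in a fixed ball, on which we take $\chi=1$. A compactly supported function is outgoing, so $u_p=\chi R(\lambda_p)\chi(P-\lambda_p^2)u_p$. This gives (\ref{eq:1.7}).

For the last assertion we use the theorem of Tang and Zworski \cite{kn:TZ}. It applies to self-adjoint black box perturbations of $-\Delta$ whose reference operator has a polynomially bounded counting function, and in particular to $P$. It states that normalized quasimodes, supported in a fixed compact set and with errors $O(\lambda_p^{-\infty})$, give rise to resonances at distance $O(\lambda_p^{-\infty})$ from $\lambda_p$. By (\ref{eq:6.1}) the functions $u_p$ are such quasimodes.
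\eproof

\end{document}
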